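\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{times}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cure}{\mathcal{E}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\tran}{^{\mathsf{T}}}
\newcommand{\htau}{\hat{\tau}_{\mathrm{adj}}}
\newcommand{\hdtau}{\hat{\tau}_{\mathrm{adj}}^{\mathrm{de}}}
\newcommand{\taue}{\hat{\tau}_{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A second-moment proof for regression adjustment\\ with a diverging number of covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
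\maketitle

\begin{abstract}
Least squares adjustment for many covariates biases the estimate of the average treatment effect in a completely randomized experiment. Lei and Ding identified the leading bias, corrected it, and proved asymptotic expansions for the estimators with and without the correction. Their proof rests on vector and matrix concentration inequalities for sampling without replacement and on a long variance calculation. We give a short, self-contained proof of the same expansions under the same assumptions. It uses only second moments and the inequalities of Cauchy--Schwarz and Markov. The main observation is that no concentration inequality for the sample Gram matrix is needed. A lower bound on its smallest eigenvalue that is off by a logarithmic factor suffices, and the randomized Kaczmarz iteration gives one in a few lines. The theorems on consistency, asymptotic normality and variance estimation follow.
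\end{abstract}

\section{Introduction}

\subsection{The randomization model}

In the model of \citet{neyman23}, an experiment has $n$ units, and unit $i$ carries fixed potential outcomes $Y_i(1)$ and $Y_i(0)$. The target is the average treatment effect $\tau=n^{-1}\sum_{i=1}^n\{Y_i(1)-Y_i(0)\}$. The treated set $\T_1$ is drawn uniformly from the subsets of $\{1,\ldots,n\}$ of size $n_1$. Its complement $\T_0$, of size $n_0$, is the control set. We see $Y_i(t)$ only for $i\in\T_t$, and nothing but the assignment is random.

Throughout, $\|\cdot\|$ is the Euclidean norm, and $\|\cdot\|_{\op}$ and $\|\cdot\|_F$ are the operator and Frobenius norms. We write $\one$ for the all-ones vector and $\id$ for the identity matrix. Sums over $i$ and $j$ run from $1$ to $n$ unless marked otherwise.

\subsection{Covariate adjustment in fixed and growing dimension}

Suppose each unit also has $p\ge1$ fixed covariates. \citet{freedman08} pointed out that adding them to a single regression of the outcome on the treatment can hurt precision. \citet{lin13} showed that fitting one regression per arm repairs this asymptotically when $p$ is fixed. \citet{lei21} let $p$ grow with $n$. Their main theorem expands Lin's estimator, and a debiased version of it, around a difference in means of population residuals. Their consistency and central limit theorems are consequences of this expansion.

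\subsection{Our contributions}

We prove the theorem of \citet{lei21} at full strength from two elementary lemmas. The first bounds the second moment of a quadratic form in the assignment indicators. Its coefficients may be vectors, so it controls the error of the sample Gram matrix along the two random directions that enter the estimator. This replaces a bound on that error in operator norm. The second lemma bounds the inverse of the Gram matrix by $O_\P\{\log(p+1)\}$. The true order is $O_\P(1)$, but we arrange the algebra so that the inverse acts only on a term small enough to absorb the loss.

Each lemma takes under half a page to prove, and the theorem about one more page. No outside result enters the proof of the expansion. To pass from it to asymptotic normality we use, as they do, the classical finite-population central limit theorem.

\section{Regression Adjustment}

\subsection{Point estimators}

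The definitions in this section are those of \citet{lei21}. Let $X\in\R^{n\times p}$ be the covariate matrix, with rows $x_i\tran$, centered columns and rank $p$. Put
\[
H=X(X\tran X)^{-1}X\tran,\qquad \kappa=\max_i H_{ii}.
\]
Since $\sum_iH_{ii}=p$, we have $p/n\le\kappa\le1$. Projecting $Y(t)=(Y_1(t),\ldots,Y_n(t))\tran$ onto the columns of $(\one,X)$ gives
\[
Y(t)=\mu_t\one+X\beta_t+e(t),\qquad \one\tran e(t)=0,\qquad X\tran e(t)=0,
\]
so that $\tau=\mu_1-\mu_0$. Let $(\hat\mu_t,\hat\beta_t)$ be the least squares coefficients computed from the units in $\T_t$ alone, with residuals $\hat e_i=Y_i(t)-\hat\mu_t-x_i\tran\hat\beta_t$ for $i\in\T_t$. Set
\[
\Delta_t=\frac1n\sum_iH_{ii}e_i(t),\qquad \Delta=\max\{|\Delta_0|,|\Delta_1|\},\qquad
\hat\Delta_t=\frac1{n_t}\sum_{i\in\T_t}H_{ii}\hat e_i .
\]
Lin's estimator and the debiased estimator are
\[
\htau=\hat\mu_1-\hat\mu_0,\qquad
\hdtau=\htau-\Big(\frac{n_1}{n_0}\hat\Delta_0-\frac{n_0}{n_1}\hat\Delta_1\Big).
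\]
We will compare both with
\[
\taue=\frac1{n_1}\sum_{i\in\T_1}e_i(1)-\frac1{n_0}\sum_{i\in\T_0}e_i(0).
\]

\subsection{Variance estimators}

The asymptotic variance and its estimators are
\[
\sigma_n^2=\frac{\|e(1)\|^2}{n_1}+\frac{\|e(0)\|^2}{n_0}-\frac{\|e(1)-e(0)\|^2}{n},\qquad
\hat\sigma^2_{\HC j}=\sum_{t=0,1}\frac{n}{n_t(n_t-1)}\sum_{i\in\T_t}\zeta_{ij}^2\hat e_i^2 .
\]
For $j=0,1,2,3$, the weight $\zeta_{ij}^2$ is $1$, $(n_t-1)/(n_t-p)$, $(1-H_{t,ii})^{-1}$ and $(1-H_{t,ii})^{-2}$, respectively. Here $H_{t,ii}$ is the leverage score of unit $i$ among the rows of $X$ indexed by $\T_t$. The proofs show that all the estimators are well defined with probability tending to one, so their values on the remaining event are immaterial.

\section{Main Results}

\subsection{Regularity conditions}

Limits are taken along a sequence of finite populations with $n\to\infty$. Write
\[
\ell=\log(p+1),\qquad \cure_2=n^{-1}\max_{t}\|e(t)\|^2,\qquad \cure_\infty=\max_{t,i}|e_i(t)| .
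\]
We use the four conditions of \citet{lei21}. The expansion needs only the first two.

\begin{assumption}\label{A1}
$n/n_1=O(1)$ and $n/n_0=O(1)$.
\end{assumption}

\begin{assumption}\label{A2}
$\kappa\ell=o(1)$.
\end{assumption}

They write Assumption \ref{A2} as $\kappa\log p=o(1)$, which is equivalent for $p\ge2$. Their proofs take it to imply $\kappa=o(1)$, and writing $\ell$ makes this reading explicit at $p=1$. Some condition is needed there: if $X=(n-1,-1,\ldots,-1)\tran$, the covariate is constant in one arm and $\htau$ is undefined.

\begin{assumption}\label{A3}
For some constant $\eta\in(0,1]$, $\;e(1)\tran e(0)>(-1+\eta)\|e(1)\|\,\|e(0)\|$.
\end{assumption}

\begin{assumption}\label{A4}
$\cure_\infty^2=o(n\cure_2)$.
\end{assumption}

\subsection{Asymptotic expansions and consistency}

\begin{theorem}\label{thm:main}
Let $r_n=\kappa+\kappa^2p+\kappa^3p\ell^2$. Under Assumptions \ref{A1} and \ref{A2},
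\begin{align}
\htau-\tau&=\taue+\Big(\frac{n_1}{n_0}\Delta_0-\frac{n_0}{n_1}\Delta_1\Big)+O_\P\big\{(\cure_2r_n/n)^{1/2}\big\},\label{eq:adj}\\
\hdtau-\tau&=\taue+O_\P\big\{(\cure_2r_n/n)^{1/2}\big\}.\label{eq:de}
\end{align}
\end{theorem}

The bias term in \eqref{eq:adj} is $O(\Delta)$ by Assumption \ref{A1}. Moreover,
\begin{equation}\label{eq:rate}
r_n=O(\kappa^2p\log p+\kappa).
\end{equation}
Indeed, $r_n\le3\kappa$ when $p=1$. When $p\ge2$, we have $\log2\le\log p\le\ell\le2\log p$, and $\kappa^3p\ell^2=(\kappa\ell)\,\kappa^2p\ell$ with $\kappa\ell\to0$. Substituting \eqref{eq:rate} into Theorem \ref{thm:main} gives exactly Theorem 1 of \citet{lei21}, as well as the refinement stated as Theorem B.1 in their supplement. Their Theorem 2 follows.

\begin{theorem}\label{thm:consistency}
Let Assumptions \ref{A1} and \ref{A2} hold. If $\cure_2(\kappa p+1)=o(n)$, then $\htau-\tau=o_\P(1)$. If $\cure_2(\kappa^2p\log p+1)=o(n)$, then $\hdtau-\tau=o_\P(1)$.
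\end{theorem}

\subsection{Asymptotic normality and variance estimation}

The next theorem contains their Theorems 3 and 4, which assume $\kappa^2p\log p=o(1)$.

\begin{theorem}\label{thm:clt}
Let Assumptions \ref{A1}--\ref{A4} hold and let $\kappa^2p=o(1)$. Then $n^{1/2}(\hdtau-\tau)/\sigma_n\rightsquigarrow N(0,1)$. If in addition $n\Delta^2=o(\cure_2)$, the same is true of $\htau$.
\end{theorem}

Finally, we recover their Theorem 5, which justifies Wald intervals in this regime.

\begin{theorem}\label{thm:variance}
Under Assumptions \ref{A1}--\ref{A4}, $\hat\sigma^2_{\HC j}/\sigma_n^2\ge1-o_\P(1)$ for $j=0,1,2,3$.
\end{theorem}

\subsection{Comparison with existing results}

The contribution of this paper is the proof. The rate $r_n$ is slightly better than the right side of \eqref{eq:rate}, but it is already known. \citet[Theorem 1]{chiang23} obtain it under Assumptions \ref{A1}--\ref{A4}, and deduce normality when $\kappa^2p=o(1)$, within a second-order analysis that also covers a cross-fitted estimator.

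\citet{lei21} control the Gram matrix in operator norm. To do so they combine the empirical process inequality of \citet{tolstikhin17}, the matrix moment inequality of \citet{tropp16} and the comparison theorem of \citet{hoeffding63}. They also compute the variance of a quadratic form exactly and bound its coefficients case by case. Our proof dispenses with all of these steps. It does not reproduce their tail inequalities or the constant in their variance bound, neither of which appears in their theorems above.

\citet{song25} expands the inverse Gram matrix in a Neumann series to construct higher-order corrections, using matrix Bernstein bounds and a Poincar\'e inequality on the Johnson graph. \citet{lu23} avoid the random inverse by using the Gram matrix of the whole population. Both papers reach larger $p$, for different estimators.

Several of our ideas are borrowed. From \citet{lei21} we keep the split into a linear term, a quadratic term and a remainder, the treatment of $\hat\Delta_t$, and the route from Theorem \ref{thm:main} to Theorems \ref{thm:consistency}--\ref{thm:variance}. Like \citet{chiang23}, we center the indicators and treat the intercept as one of the regressors. Lemma \ref{lem:moment} is an application of Schur's row-sum test.

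The proof of Lemma \ref{lem:gram} joins three known devices. The first is the mean-square decay of the randomized Kaczmarz iteration \citep{strohmer09}. The second is the telescoping argument behind non-commutative union bounds \citep{sen12,gao15}, which turns contraction of a product into a spectral gap for a sum \citep{anshu16}. The third is the conditioning idea behind the comparison theorem of \citet{hoeffding63}. We are not aware of an earlier use of this combination. The conclusion of the lemma is weaker than that of the matrix Chernoff inequality \citep[Theorem 2.2]{tropp11}; its merit is that the proof is elementary.

\begin{thebibliography}{99}\small

\bibitem[Anshu et~al.(2016)]{anshu16}
Anshu, A., Arad, I. and Vidick, T. (2016). Simple proof of the detectability lemma and spectral gap amplification. \emph{Phys. Rev. B} 93, 205142.

\bibitem[Chiang et~al.(2023)]{chiang23}
Chiang, H.~D., Matsushita, Y. and Otsu, T. (2023). Regression adjustment in completely randomized experiments with many covariates. arXiv:2302.00469, revised version.

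\bibitem[Freedman(2008)]{freedman08}
Freedman, D.~A. (2008). On regression adjustments to experimental data. \emph{Adv. Appl. Math.} 40, 180--193.

\bibitem[Gao(2015)]{gao15}
Gao, J. (2015). Quantum union bounds for sequential projective measurements. \emph{Phys. Rev. A} 92, 052331.

\bibitem[H\'ajek(1960)]{hajek60}
H\'ajek, J. (1960). Limiting distributions in simple random sampling from a finite population. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5, 361--374.

\bibitem[Hoeffding(1963)]{hoeffding63}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

\bibitem[Lei and Ding(2021)]{lei21}
Lei, L. and Ding, P. (2021). Regression adjustment in completely randomized experiments with a diverging number of covariates. \emph{Biometrika} 108, 815--828. arXiv:1806.07585.

\bibitem[Lin(2013)]{lin13}
Lin, W. (2013). Agnostic notes on regression adjustments to experimental data: reexamining Freedman's critique. \emph{Ann. Appl. Statist.} 7, 295--318.

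\bibitem[Lu et~al.(2023)]{lu23}
Lu, X., Yang, F. and Wang, Y. (2023). Debiased regression adjustment in completely randomized experiments with moderately high-dimensional covariates. arXiv:2309.02073.

\bibitem[Neyman(1923)]{neyman23}
Neyman, J. (1923). On the application of probability theory to agricultural experiments. Translated in \emph{Statist. Sci.} 5 (1990), 465--472.

\bibitem[Sen(2012)]{sen12}
Sen, P. (2012). Achieving the Han--Kobayashi inner bound for the quantum interference channel. In \emph{Proc. IEEE Int. Symp. Inform. Theory}, 736--740.

\bibitem[Song(2025)]{song25}
Song, D. (2025). Neumann-series corrections for regression adjustment in randomized experiments. arXiv:2511.08539.

\bibitem[Strohmer and Vershynin(2009)]{strohmer09}
Strohmer, T. and Vershynin, R. (2009). A randomized Kaczmarz algorithm with exponential convergence. \emph{J. Fourier Anal. Appl.} 15, 262--278.

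\bibitem[Tolstikhin(2017)]{tolstikhin17}
Tolstikhin, I.~O. (2017). Concentration inequalities for samples without replacement. \emph{Theory Probab. Appl.} 61, 462--481.

\bibitem[Tropp(2011)]{tropp11}
Tropp, J.~A. (2011). Improved analysis of the subsampled randomized Hadamard transform. \emph{Adv. Adapt. Data Anal.} 3, 115--126.

\bibitem[Tropp(2016)]{tropp16}
Tropp, J.~A. (2016). The expected norm of a sum of independent random matrices: an elementary approach. In \emph{High Dimensional Probability VII}, 173--202.

\end{thebibliography}

\appendix
\numberwithin{equation}{section}

\bigskip
\begin{center}
{\Large\bf Supplementary Material: Proofs}
\end{center}

Section \ref{sec:lemmas} states the two lemmas, Section \ref{sec:proofs} derives the theorems from them, and Section \ref{sec:lemmaproofs} proves the lemmas.

\section{Technical Lemmas}\label{sec:lemmas}

Let $n\ge4$, and let $\T$ be a uniformly random subset of $\{1,\ldots,n\}$ of size $m\ge1$. Define
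\[
\xi_i=\frac nm\,I(i\in\T)-1,\qquad s=\frac nm-1 .
\]
The $\xi_i$ are exchangeable, take the values $s$ and $-1$, and sum to zero.

\begin{lemma}\label{lem:moment}
Suppose $n/m\le K$. There is a constant $C$, depending only on $K$, such that for all fixed vectors $q_i$ and $q_{ij}$ in any Euclidean space,
\[
\E\Big\|\sum_i\xi_iq_i\Big\|^2\le C\sum_i\|q_i\|^2,\qquad
\E\Big\|\sum_{i,j}\xi_i\xi_jq_{ij}-s\sum_iq_{ii}\Big\|^2\le C\sum_{i,j}\|q_{ij}\|^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:gram}
Let $u_1,\ldots,u_n\in\R^d$ satisfy $\sum_iu_iu_i\tran=\id$, and put $G=(n/m)\sum_{i\in\T}u_iu_i\tran$. If $L>0$ and $L\max_i\|u_i\|^2\le m/n$, then
\[
\P\big\{\lambda_{\min}(G)\le1/(4L)\big\}\le4d\exp(-L).
\]
\end{lemma}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of the asymptotic expansions}\label{sec:expansion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an arm $t$ and take $\T=\T_t$, $m=n_t$ and $e=e(t)$, so that $s=n_{1-t}/n_t$. Let the columns of $U\in\R^{n\times(p+1)}$ be an orthonormal basis for the column space of $(\one,X)$. Denote its rows by $u_i\tran$, and let $P=UU\tran=H+\one\one\tran/n$. Since $P$ is an orthogonal projection and $\kappa\ge1/n$,
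\begin{equation}\label{eq:P}
U\tran e=0,\qquad \|u_i\|^2=P_{ii}\le2\kappa,\qquad \sum_iP_{ij}^2=P_{jj},\qquad \sum_jP_{jj}=p+1 .
\end{equation}
Define
\[
a=\sum_i\xi_iu_i,\qquad b=\sum_i\xi_ie_iu_i,\qquad A=\sum_i\xi_iu_iu_i\tran .
\]
The matrix in Lemma \ref{lem:gram} is $G=\id+A$.

\medskip\noindent\emph{Step 1: the inverse.}
Fix $\delta\in(0,1)$ and let $L=\log\{4(p+1)/\delta\}$. By Assumptions \ref{A1} and \ref{A2}, $2\kappa L\le m/n$ for large $n$. Lemma \ref{lem:gram} then gives $\lambda_{\min}(G)>1/(4L)$ with probability at least $1-\delta$. Hence $G$ is invertible with probability tending to one, and
\begin{equation}\label{eq:inverse}
\|G^{-1}\|_{\op}=O_\P(\ell).
\end{equation}
We work on the event that $G$ is invertible, where the least squares fit is unique.

\medskip\noindent\emph{Step 2: exact identities.}
Define $\theta$ by $U\theta=(\hat\mu_t-\mu_t)\one+X(\hat\beta_t-\beta_t)$. Then $\hat e_i=e_i-u_i\tran\theta$ for $i\in\T$, and $\sum_iu_i\tran\theta=n(\hat\mu_t-\mu_t)$. As $1+\xi_i=(n/m)I(i\in\T)$, orthogonality of the residuals to the regressors and to the intercept reads
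\[
\sum_i(1+\xi_i)(e_i-u_i\tran\theta)u_i=0,\qquad \sum_i(1+\xi_i)(e_i-u_i\tran\theta)=0 .
\]
The first equation says $G\theta=b$. Equivalently, $\theta=b-A\theta$, or $G(\theta-b)=-Ab$. The second says $n(\hat\mu_t-\mu_t)=\sum_i\xi_ie_i-a\tran\theta$. Together with the definition of $\hat\Delta_t$, these give
\begin{align}
n(\hat\mu_t-\mu_t)&=\sum_i\xi_ie_i-a\tran b+(Aa)\tran\theta,\label{eq:mu}\\
n(\hat\Delta_t-\Delta_t)&=\sum_i\xi_iH_{ii}e_i-\sum_i(1+\xi_i)H_{ii}u_i\tran\theta,\label{eq:Delta}\\
\theta&=b-G^{-1}Ab.\label{eq:theta}
\end{align}

\medskip\noindent\emph{Step 3: second moments.}
The vector $b$ is a linear form in $\xi$ with $q_i=e_iu_i$. The scalar $a\tran b$ is a quadratic form with $q_{ij}=P_{ij}e_j$, and here $\sum_iq_{ii}=n\Delta_t$ because $\one\tran e=0$. In both cases, by \eqref{eq:P}, the squared norms of the coefficients sum to $\sum_jP_{jj}e_j^2\le2\kappa\|e\|^2$. Lemma \ref{lem:moment} and Markov's inequality give
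\begin{equation}\label{eq:first}
\|b\|=O_\P(\kappa^{1/2}\|e\|),\qquad a\tran b=sn\Delta_t+O_\P(\kappa^{1/2}\|e\|).
\end{equation}
The vectors $Aa$ and $Ab$ are quadratic forms with $q_{ij}=P_{ij}y_ju_i$, for $y=\one$ and $y=e$ respectively. By \eqref{eq:P} and $\|U\|_{\op}=1$,
\[
\sum_{i,j}\|q_{ij}\|^2\le2\kappa\sum_jP_{jj}y_j^2,\qquad
\Big\|\sum_iq_{ii}\Big\|^2\le\sum_iP_{ii}^2y_i^2\le2\kappa\sum_jP_{jj}y_j^2 .
\]
The same lemma therefore gives
\begin{equation}\label{eq:second}
\|Aa\|=O_\P\{(\kappa p)^{1/2}\},\qquad \|Ab\|=O_\P(\kappa\|e\|).
\end{equation}

\medskip\noindent\emph{Step 4: substitution.}
Inserting \eqref{eq:inverse}, \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:theta} yields $\|\theta\|=O_\P\{(\kappa^{1/2}+\kappa\ell)\|e\|\}$. Thus
\[
(\kappa p)^{1/2}\|\theta\|=O_\P(r_n^{1/2}\|e\|).
\]
The last term of \eqref{eq:mu} has this order by Cauchy--Schwarz and \eqref{eq:second}. So does the last term of \eqref{eq:Delta}, since $1+\xi_i$ is bounded, $\sum_iH_{ii}^2\le\kappa p$ and $\|U\theta\|=\|\theta\|$. The first term on the right of \eqref{eq:Delta} is $O_\P(\kappa\|e\|)$ by Lemma \ref{lem:moment}. Using \eqref{eq:first} for $a\tran b$, dividing by $n$ and recalling $\|e\|^2\le n\cure_2$, we obtain
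\[
\hat\mu_t-\mu_t=\frac1{n_t}\sum_{i\in\T_t}e_i(t)-\frac{n_{1-t}}{n_t}\Delta_t+O_\P\big\{(\cure_2r_n/n)^{1/2}\big\},\qquad
\hat\Delta_t-\Delta_t=O_\P\big\{(\cure_2r_n/n)^{1/2}\big\}.
\]
Subtracting the two arms proves \eqref{eq:adj} and \eqref{eq:de}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:consistency}]
Lemma \ref{lem:moment} gives $\taue=O_\P\{(\cure_2/n)^{1/2}\}$, and Cauchy--Schwarz gives $\Delta^2\le\cure_2\kappa p/n$. Assumption \ref{A2} implies $r_n=O(\kappa p)$, so the first claim follows from \eqref{eq:adj}. The second follows from \eqref{eq:de} and \eqref{eq:rate}.
\end{proof}

\subsection{Proof of asymptotic normality}

We use the following case of the central limit theorem of \citet{hajek60}. Let $m/n$ stay bounded away from $0$ and $1$, and let the non-zero vectors $w\in\R^n$ satisfy $\one\tran w=0$ and $\max_i|w_i|/\|w\|\to0$. Then $\sum_{i\in\T}w_i$, divided by $\{m(n-m)\}^{1/2}\|w\|/n$, converges in law to $N(0,1)$.

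\begin{proof}[Proof of Theorem \ref{thm:clt}]
Take $w=e(1)/n_1+e(0)/n_0$. Then $\one\tran w=0$ and $\taue=\sum_{i\in\T_1}w_i$, and expanding the squares shows that $\sigma_n^2=n_1n_0\|w\|^2/n$. By Assumption \ref{A3},
\[
\|w\|^2\ge\eta\big\{\|e(1)\|^2/n_1^2+\|e(0)\|^2/n_0^2\big\}\ge\eta\,\cure_2/n .
\]
With Assumption \ref{A1} this gives
\begin{equation}\label{eq:sigma}
\cure_2=O(\sigma_n^2).
\end{equation}
Also $\max_iw_i^2=O(\cure_\infty^2/n^2)=o(\|w\|^2)$ by Assumption \ref{A4}. Hence $n^{1/2}\taue/\sigma_n\rightsquigarrow N(0,1)$.

Since $\ell^2/p^{1/2}$ is bounded, $\kappa^3p\ell^2=O\{(\kappa^2p)^{3/2}\}$, and so $r_n\to0$. By \eqref{eq:sigma}, the remainders in Theorem \ref{thm:main} are $o_\P(\sigma_n/n^{1/2})$. If $n\Delta^2=o(\cure_2)$, so is the bias term in \eqref{eq:adj}.
\end{proof}

\begin{remark}
For Theorem \ref{thm:clt} alone, Lemma \ref{lem:gram} can be skipped. The matrix $A^2$ is a quadratic form with $q_{ij}=P_{ij}u_iu_j\tran$, and
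\[
\Big\|\sum_iq_{ii}\Big\|_F^2=\sum_{i,j}\|q_{ij}\|_F^2=\sum_{i,j}P_{ii}P_{jj}P_{ij}^2\le4\kappa^2(p+1).
\]
Lemma \ref{lem:moment} gives $\|A\|_{\op}^4\le\|A^2\|_F^2=O_\P(\kappa^2p)$, which implies \eqref{eq:inverse} when $\kappa^2p\to0$.
\end{remark}

\subsection{Proof that the variance estimators are conservative}

\begin{proof}[Proof of Theorem \ref{thm:variance}]
Keep the notation of Section \ref{sec:expansion}. Since $G\theta=b$,
\[
\frac nm\sum_{i\in\T}\hat e_i^2=\sum_i(1+\xi_i)(e_i-u_i\tran\theta)^2=\|e\|^2+\sum_i\xi_ie_i^2-b\tran G^{-1}b .
\]
The middle term on the right is $O_\P(\cure_\infty\|e\|)$ by Lemma \ref{lem:moment}. The last is $O_\P(\kappa\ell\|e\|^2)$ by \eqref{eq:inverse} and \eqref{eq:first}. By Assumptions \ref{A4} and \ref{A2}, both are $o_\P(n\cure_2)$.

Adding an intercept column cannot decrease a leverage score, so
\[
\max_{i\in\T}H_{t,ii}\le\frac nm\max_iu_i\tran G^{-1}u_i=O_\P(\kappa\ell)=o_\P(1).
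\]
Also $p\le n\kappa=o(n_t)$. Thus the weights $\zeta_{ij}^2$ tend to $1$ in probability, uniformly in $i$, and
\[
\hat\sigma^2_{\HC j}=\frac{\|e(1)\|^2}{n_1}+\frac{\|e(0)\|^2}{n_0}+o_\P(\cure_2)\ge\sigma_n^2+o_\P(\cure_2).
\]
Dividing by $\sigma_n^2$ and using \eqref{eq:sigma} finishes the proof.
\end{proof}

\section{Proofs of the lemmas}\label{sec:lemmaproofs}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
For any finite family of real random variables $Z_\alpha$, the inequality $2|\langle q_\alpha,q_\beta\rangle|\le\|q_\alpha\|^2+\|q_\beta\|^2$ gives
\begin{equation}\label{eq:schur}
\E\Big\|\sum_\alpha Z_\alpha q_\alpha\Big\|^2\le\Big(\max_\alpha\sum_\beta|\E Z_\alpha Z_\beta|\Big)\sum_\alpha\|q_\alpha\|^2 .
\end{equation}
Multiply $\sum_i\xi_i=0$ in turn by $\xi_1$, $\xi_1^2\xi_2$ and $\xi_1\xi_2\xi_3$, and take expectations. By exchangeability,
\begin{align*}
(n-1)\,\E\xi_1\xi_2&=-\E\xi_1^2,\\
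(n-2)\,\E\xi_1^2\xi_2\xi_3&=-\E\xi_1^2\xi_2(\xi_1+\xi_2),\\
(n-3)\,\E\xi_1\xi_2\xi_3\xi_4&=-3\,\E\xi_1^2\xi_2\xi_3 .
\end{align*}
Recall that $|\xi_i|\le K$. For the family $(\xi_i)$, the maximum in \eqref{eq:schur} is therefore at most $2K^2$, which proves the first claim. For the family $(\xi_i\xi_j)_{i\ne j}$, sort the ordered pairs by how many indices they share with a given pair. The maximum equals
\[
2\,\E\xi_1^2\xi_2^2+4(n-2)\,|\E\xi_1^2\xi_2\xi_3|+(n-2)(n-3)\,|\E\xi_1\xi_2\xi_3\xi_4|\le(2+8+6)K^4 .
\]
This bounds the off-diagonal part of the quadratic form. Because $(\xi_i-s)(\xi_i+1)=0$, the remaining part is
\[
\sum_i(\xi_i^2-s)q_{ii}=(s-1)\sum_i\xi_iq_{ii},
\]
and the first claim applies to it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gram}]
Draw $J_1,\ldots,J_m$ independently and uniformly from $\{1,\ldots,n\}$. Generate $\T$ by adding uniformly chosen new units to $\{J_1,\ldots,J_m\}$ until the set has size $m$. By symmetry, $\T$ has the required law, and given $\T$ each $J_k$ is uniform on $\T$. The independent vectors $v_k=(Ln/m)^{1/2}u_{J_k}$ thus satisfy
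\[
\|v_k\|\le1,\qquad \E\,v_kv_k\tran=\frac Lm\,\id,\qquad \E\Big(\sum_{k=1}^mv_kv_k\tran\,\Big|\,\T\Big)=LG .
\]
Let $M=(\id-v_mv_m\tran)\cdots(\id-v_1v_1\tran)$. For a unit vector $z$, set $z_0=z$ and $z_k=z_{k-1}-(v_k\tran z_{k-1})v_k$, so that $z_m=Mz$. Since $\|v_k\|\le1$,
\begin{equation}\label{eq:energy}
\|z_k\|^2\le\|z_{k-1}\|^2-(v_k\tran z_{k-1})^2 .
\end{equation}

We use this inequality twice. First, for non-random $z$, the vector $v_k$ is independent of $z_{k-1}$, so $\E\|z_k\|^2\le(1-L/m)\,\E\|z_{k-1}\|^2$. Iterating, and summing over the standard basis of $\R^d$, we get
\begin{equation}\label{eq:M}
\E\|M\|_F^2\le d\exp(-L).
\end{equation}

Second, for every outcome and every unit $z$, summing \eqref{eq:energy} over $k$ gives $\sum_k(v_k\tran z_{k-1})^2\le1$. By Cauchy--Schwarz,
\[
1=z\tran Mz+\sum_{k=1}^m(v_k\tran z)(v_k\tran z_{k-1})\le\|M\|_F+\Big\{\sum_{k=1}^m(v_k\tran z)^2\Big\}^{1/2},
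\]
and hence $1/2\le\|M\|_F^2+\sum_k(v_k\tran z)^2$. Now choose $z$, as a function of $\T$, to be a unit eigenvector of $G$ for its smallest eigenvalue. Taking expectations given $\T$,
\[
1/2\le\E(\|M\|_F^2\mid\T)+L\,\lambda_{\min}(G).
\]
So $\lambda_{\min}(G)\le1/(4L)$ forces $\E(\|M\|_F^2\mid\T)\ge1/4$. By \eqref{eq:M} and Markov's inequality, this has probability at most $4d\exp(-L)$.
\end{proof}

\end{document}
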